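# A short proof that generic representations of wild quivers are unions of regular ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel has shown that a generic representation of a wild connected directed quiver is the union of its regular subrepresentations of finite length. We give a short proof. There is a regular module $R$ such that the dimension vector of $\tau^-R$ exceeds that of $R$ by the dimension vector of a projective generator. With this module at hand, the theorem reduces to the fact that a strictly increasing sequence of non-positive integers is finite.

Throughout, $k$ is an arbitrary field, $\Delta$ is a finite connected quiver without oriented cycles, and $\Lambda=k\Delta$ is its path algebra. A $\Lambda$-module is *endo-finite* if it has finite length over its endomorphism ring. It is *generic* if, in addition, it is indecomposable and of infinite length over $\Lambda$. Preprojective, regular and preinjective modules are always understood to be of finite length.

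**Theorem** (Ringel [R2]). *If $\Delta$ is wild, then every generic $\Lambda$-module is the union of its regular submodules.*

**Corollary** (Ringel [R2]). *If $\Delta$ is wild, then no generic $\Lambda$-module is a direct limit of preprojective modules.*

The Corollary settled a question of Krause, who used it in [Kr]. The proof in [R2] has two stages. The first shows that a generic module $M$ has a non-zero regular submodule. It uses reflection functors to control the Coxeter orbit of the endo-length vector of $M$, a characterization of the dimension vectors of regular modules, and a result of Baer [B] on the asymptotic behaviour of $\tau$-orbits. The second stage considers the factor module $N$ of $M$ by the sum of all regular submodules. It decomposes $N$ by the structure theory of endo-finite modules, applies the first stage to the summands, and ends with a splitting theorem.

The proof below needs none of these tools. In section 2 we show that an integral linear form on the Grothendieck group is zero if it is non-negative on the preprojective modules and non-positive on the regular ones. In section 3 we observe that $N$ defines such a form, whose value at $\Lambda$ is the length of $N$ over $\operatorname{End}(M)$. Hence $N=0$. Apart from the Perron–Frobenius theorem, we use only the basic Auslander–Reiten theory recalled in section 1.

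The module $N$, and the argument that no regular module maps to it non-trivially, are taken from [R2]. So is the idea of computing the Euler form with lengths over an endomorphism ring; see also Lenzing [L]. Lemma 1 combines familiar arguments of Vinberg [V] and Kac [Ka]. The simplification comes from Lemmas 2 and 3, and from applying them directly to $N$.

## 1. Preliminaries.

From now on, $\Delta$ is wild. For a vertex $i$, let $S(i)$, $P(i)$, $I(i)$ be the corresponding simple, indecomposable projective and indecomposable injective modules. The Grothendieck group $K_0(\Lambda)$ of the finite length modules has the basis $e_i=\mathbf{dim}\,S(i)$. The vectors $\mathbf{dim}\,P(i)$ form another basis. The Euler form and its symmetrization are given by

$$
\langle \mathbf{dim}\,X,\mathbf{dim}\,Y\rangle=\dim_k\operatorname{Hom}(X,Y)-\dim_k\operatorname{Ext}^1(X,Y),
\qquad (x,y)=\langle x,y\rangle+\langle y,x\rangle .
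$$

That $\Delta$ is wild means that $(x,x)<0$ for some $x$.

The Coxeter transformation $\Phi$ is the automorphism of $K_0(\Lambda)$ which sends $\mathbf{dim}\,P(i)$ to $-\mathbf{dim}\,I(i)$. It satisfies

$$
\langle\Phi^{-1}x,y\rangle=-\langle y,x\rangle . \tag{1}
$$

We write $\tau$ and $\tau^-$ for the Auslander–Reiten translations. The following two facts are textbook material [ARS, Chapter VIII].

**(A)** If $X$ is preprojective, or regular, then so is $\tau^-X$, and $\mathbf{dim}\,\tau^-X=\Phi^{-1}\mathbf{dim}\,X$.

**(B)** An indecomposable module $X$ which is preprojective or preinjective satisfies $\operatorname{Ext}^1(X,X)=0$. If $R$ is regular and $P$ is preprojective, then $\operatorname{Hom}(R,P)=0$.

We also need two standard facts about modules of arbitrary length. They hold in the tame case as well.

**(C)** The Auslander–Reiten formula [A]: if $X$ has finite length and $N$ is any module, then the $k$-dual of $\operatorname{Ext}^1(X,N)$ is isomorphic to $\operatorname{Hom}(N,\tau X)$.

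**(D)** If $M$ is indecomposable of infinite length, then $\operatorname{Hom}(M,P)=0=\operatorname{Hom}(I,M)$ for all preprojective $P$ and all preinjective $I$; see [R1].

Let us recall the reason for (D). The almost split maps between finite length modules remain almost split in the category of all modules [A]. A non-zero map from $M$ to an indecomposable preprojective module $P$ is not a split epimorphism. It therefore yields a non-zero map from $M$ to an immediate predecessor of $P$ in the Auslander–Reiten quiver. This step could be repeated forever, whereas the paths ending in $P$ have bounded length. The argument for $I$ is dual.

## 2. Linear forms on $K_0(\Lambda)$.

**Lemma 1.** *There is a regular module $R$ such that $(\mathbf{dim}\,R,e_i)<0$ for all vertices $i$.*

Proof. Let $C$ be the symmetric matrix with entries $(e_i,e_j)$. Since $\Delta$ is wild, its least eigenvalue $\mu$ is negative. For large $c$, the matrix $c\cdot 1-C$ is non-negative, and it is irreducible because $\Delta$ is connected. By the Perron–Frobenius theorem, its largest eigenvalue $c-\mu$ has an eigenvector $v$ with all coordinates positive. Then $(v,e_i)=\mu v_i<0$ for all $i$. These strict inequalities survive a small perturbation of $v$. Clearing denominators, we obtain a vector $r$ of positive integers with $(r,e_i)<0$ for all $i$.

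Write $[X,Y]=\dim_k\operatorname{Hom}(X,Y)$, and choose a module $R$ of dimension vector $r$ with $[R,R]$ minimal. As usual, $\operatorname{Ext}^1(X,Y)=0$ whenever $R=X\oplus Y$. Indeed, given a non-split exact sequence $0\to Y\to Z\to X\to 0$, the inclusion $Y\to R$ does not extend to $Z$. Thus

$$
[Z,Z]\le [Z,Y]+[Z,X]=[Z,R]<[X,R]+[Y,R]=[R,R],
$$

against the choice of $R$.

Suppose that $R$ has an indecomposable direct summand $X$ which is preprojective or preinjective. By (B) and the previous paragraph, $\operatorname{Ext}^1(X,R)=0=\operatorname{Ext}^1(R,X)$. Hence $(r,\mathbf{dim}\,X)=[R,X]+[X,R]>0$. This is impossible, since $(r,e_i)<0$ for all $i$. So $R$ is regular. ∎

**Lemma 2.** *For $R$ as in Lemma 1, there are positive integers $a_i$ such that*

$$
\Phi^{-1}\mathbf{dim}\,R=\mathbf{dim}\,R+\sum_i a_i\,\mathbf{dim}\,P(i).
$$

Proof. Let $r=\mathbf{dim}\,R$, and write $\Phi^{-1}r-r=\sum_i a_i\,\mathbf{dim}\,P(i)$ with integers $a_i$. Apply $\langle -,e_i\rangle$ and use (1):

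$$
a_i\dim_k\operatorname{End}S(i)=\langle\Phi^{-1}r,e_i\rangle-\langle r,e_i\rangle=-(r,e_i)>0. \qquad ∎
$$

For example, for the quiver with three arrows $2\to1$ we may take $r=(1,1)$. The formula then reads $(5,2)=(1,1)+(1,0)+(3,1)$.

Given a linear form $\lambda\colon K_0(\Lambda)\to\mathbb Z$, we write $\lambda(X)$ for $\lambda(\mathbf{dim}\,X)$. We call $\lambda$ *separating* if $\lambda(X)\ge0$ for all preprojective $X$ and $\lambda(X)\le 0$ for all regular $X$.

**Lemma 3.** *The only separating form is zero.*

Proof. Take $R$ as in Lemma 1, and let $\lambda$ be a non-zero separating form. The numbers $\lambda(P(i))$ are non-negative and not all zero. Lemma 2 therefore gives $(\lambda\Phi^{-1})(R)>\lambda(R)$. By (A), the non-zero form $\lambda\Phi^{-1}$ is again separating. Repeating the argument, we obtain an infinite sequence of integers

$$
\lambda(R)<(\lambda\Phi^{-1})(R)<(\lambda\Phi^{-2})(R)<\cdots\le 0,
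$$

which is absurd. ∎

## 3. Proof of Theorem.

Let $M$ be a generic module and $E=\operatorname{End}(M)$. By (B) and (D), a finite length submodule $V$ of $M$ is regular if and only if $\operatorname{Hom}(V,P)=0$ for all preprojective $P$. This vanishing condition is preserved by factor modules and extensions. So the sum of two regular submodules of $M$ is regular, and so is the image of a regular submodule under an endomorphism of $M$.

It follows that the union $U$ of the regular submodules is a directed union, and that it is stable under both $\Lambda$ and $E$. Thus $N=M/U$ is a $\Lambda$-module with a commuting action of $E$, and it has finite length over $E$. We have to show that $N=0$.

**Lemma 4.** *We have $\operatorname{Hom}(X,N)=0$ for $X$ regular, and $\operatorname{Ext}^1(X,N)=0$ for $X$ preprojective.*

Proof. Let $X$ be regular and $f\colon X\to N$ a map. The module $N$ is the direct limit of the modules $M/V$, where $V$ runs through the regular submodules of $M$. As $X$ is finitely presented, $f$ lifts to a map $X\to M/V$ for some such $V$. Let $W/V$ be its image. Since $V$ and $X$ have no non-zero maps to preprojective modules, neither has $W$. So $W$ is regular, hence $W\subseteq U$ and $f=0$.

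If $X$ is preprojective, then so is $\tau X$ (it may be zero). By (D), $\operatorname{Hom}(N,\tau X)\subseteq\operatorname{Hom}(M,\tau X)=0$, and (C) gives $\operatorname{Ext}^1(X,N)=0$. ∎

We now finish the proof of the Theorem. For a $\Lambda$-module $X$ of finite length, put

$$
\lambda(X)=|\operatorname{Hom}(X,N)|-|\operatorname{Ext}^1(X,N)|,
$$

where $|-|$ denotes length over $E$. Both lengths are finite: a projective resolution of $X$ exhibits these $E$-modules as subquotients of finite powers of $N$. Since $\Lambda$ is hereditary, the six-term exact sequence for $\operatorname{Hom}(-,N)$ and $\operatorname{Ext}^1(-,N)$ shows that $\lambda$ is additive on short exact sequences. Thus $\lambda$ is a linear form $K_0(\Lambda)\to\mathbb Z$. It is separating by Lemma 4, hence zero by Lemma 3. Therefore $|N|=\lambda(\Lambda)=0$, that is, $M=U$. ∎

Proof of Corollary. If $M$ is a direct limit of preprojective modules and $X$ is regular, then $\operatorname{Hom}(X,M)=0$, because $\operatorname{Hom}(X,-)$ commutes with direct limits and (B) applies. A generic module, on the other hand, has a non-zero regular submodule by the Theorem. ∎

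## 4. Remarks.

**(1) The hypotheses of Lemma 3.** For a tame quiver, the negative of the defect is a non-zero separating form, so wildness is needed. Integrality is needed too. De la Peña and Takane [PT] obtain from an eigenvector of $\Phi$ a real-valued linear form which is positive on the non-zero preprojective modules and negative on the non-zero regular ones. Lemma 3 shows, without any information on the spectrum of $\Phi$, that no such form is rational.

**(2) Hereditary artin algebras.** As noted in [R2], the Theorem and the Corollary hold for every wild connected hereditary artin algebra over a commutative artinian ring $k$. The proof above covers this case once $\dim_k$ is read as length over $k$ and the $k$-dual as the usual duality. Formula (1) and the facts (A)–(D) remain valid. The matrix $C$ is still symmetric, irreducible and not positive semidefinite, with non-positive entries off the diagonal. Nothing else about the quiver was used.
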